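\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{proposition}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\newtheorem{remark}[subsubsection]{Remark}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\P{\mathbb{P}}
\def\TT{\mathbb{T}}
\def\cO{\mathcal{O}}
\def\cL{\mathcal{L}}
\def\cM{\mathcal{M}}
\def\fg{\mathfrak{g}}
\def\fh{\mathfrak{h}}
\def\fk{\mathfrak{k}}
\def\fp{\mathfrak{p}}
\def\ft{\mathfrak{t}}
\def\Om{\Omega}
\def\om{\omega}
\def\delb{\overline\partial}
\def\Jh{\widehat J}
\def\Xhat{\widehat X}
\def\tmu{\widetilde\mu}
\def\Ad{\mathrm{Ad}}
\def\grad{\mathrm{grad}}

\begin{document}

\title[Deformations in varying K\"ahler classes]
{Deformations of extremal toric manifolds in varying K\"ahler classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

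\begin{abstract}
Every small deformation of a toric surface with a K\"ahler metric of constant scalar curvature carries such a metric in some nearby K\"ahler class. This fails in every higher dimension. The proof uses a necessary and sufficient criterion for the existence of extremal metrics when the complex structure and the class vary together. The criterion applies to all small deformations of a compact extremal K\"ahler manifold that preserve the extremal vector field, with no assumption on obstructions, automorphisms, Hodge numbers or integrality.
\end{abstract}

\maketitle

\section{Introduction}

Calabi's problem is to decide which K\"ahler classes contain an extremal metric. On polarized manifolds, the existence of a constant scalar curvature K\"ahler (CSCK) metric is now known to be equivalent to a strong form of K-stability \cite{BJ,DZ}, but this condition can seldom be tested. Close to a known solution one expects a finite dimensional answer. Sz\'ekelyhidi \cite{Sz} and Br\"onnle \cite{Br} showed that the polystable small deformations of a CSCK manifold are again CSCK.

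Rollin and Tipler \cite{RT} made this explicit for a toric CSCK manifold $X$, assuming that $H^2(X,\Theta_X)=0$ and that the group of Hamiltonian isometries is the torus. By their theorem, a small deformation $X_t$ is CSCK in the original class if the weights occurring in $t$ are \emph{balanced}, meaning that some combination of them with positive coefficients vanishes. They prove the converse for integral classes. They also treat extremal metrics, for deformations preserving the extremal vector field; there the converse needs a further maximality assumption on a torus.

For a fixed class, the local CSCK theory was developed further in \cite{CS,DN,Or}. Variations of the class were studied in \cite{LS,RST}, under symmetry or nondegeneracy assumptions when the complex structure also moves. The closest work to ours is that of Sektnan and Tipler \cite{ST}. They start from a CSCK manifold with $h^{0,1}=h^{0,2}=0$ and $H^2(X,\Theta_X)=0$. Given a small deformation and a line of classes $\Om_0+\varepsilon\alpha$, they show that for small $\varepsilon$ the Futaki invariant of $X$ decides whether a CSCK metric exists. Analogues for bundles and fibrations appear in \cite{De,OS}.

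We remove these cohomological assumptions, as well as the hypotheses of \cite{RT} on the isometry group, the class and the torus. The resulting criterion covers extremal metrics and is uniform in the deformation and the class. We then show that, on toric surfaces, every small deformation satisfies it for a suitable class.

\subsection{A typical example}\label{sec:example}
Let $\Xhat$ be the blow-up of $\P^1\times\P^1$ at its four torus fixed points, with a CSCK class $\Om_0$. This surface is studied in \cite{RT} and \cite{ST}. Its deformation space has coordinates $(t_1,t_2,t_3,t_4)$ of weights $e_1^*,-e_1^*,e_2^*,-e_2^*$. Write $F_1e_1^*+F_2e_2^*$ for the Futaki invariant of $(\Xhat,\Om)$. Our criterion says that, for all $(t,\Om)$ near $(0,\Om_0)$, the surface $\Xhat_t$ has a CSCK metric in $\Om$ if and only if
$$
F_1=a_1|t_1|-a_2|t_2|,\qquad F_2=a_3|t_3|-a_4|t_4|\qquad\text{for some }a_1,\dots,a_4>0 .
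$$
For instance $t=(t_1,0,t_3,0)$, with $t_1t_3\ne0$, is not polystable, and $\Xhat_t$ has no CSCK metric in $\Om_0$. It has one exactly in the nearby classes where $F_1,F_2>0$. We shall see that such classes always exist.

\subsection{General results}
Let $X=(M,J_0)$ be a compact connected complex manifold with an extremal K\"ahler metric $\om$ of class $\Om_0$. Let $K$ be the connected group of Hamiltonian isometries, $G=K^\C$, and $\xi\in\fk$ the extremal vector field, which is central. Put
$$V=H^1(X,\Theta_X)^\xi ,$$
so that $V=H^1(X,\Theta_X)$ if $\om$ is CSCK. Let $Z$ be the intersection of the Kuranishi space with a small ball $B\subset V$. It may be singular. We write $X_t$ for the fibre over $t\in Z$.

For $\Om\in H^2(M,\R)$ close to $\Om_0$, the harmonic representative $\om_\Om$ is a $K$-invariant symplectic form. The action is Hamiltonian for $\om_\Om$, because $H^2_K(M,\R)\to H^2(M,\R)$ is onto \cite{Kir}. Let $h_v$ be the Hamiltonian of $v\in\fk$ with mean zero, and set
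$$
\langle v,v'\rangle=\int_M h_vh_{v'}\,\frac{\om_\Om^n}{n!},\qquad
F_\Om(v)=\int_M h_v\,S(J)\,\frac{\om_\Om^n}{n!}.
$$
Here $S(J)$ is the Hermitian scalar curvature of any $K$-invariant almost complex structure compatible with $\om_\Om$. When $\Om$ has type $(1,1)$ on $X$, these are the Futaki--Mabuchi form and the Futaki invariant of $(X,\Om)$. Norms and orthogonality in $\fk$ always refer to this form, which depends on $\Om$.

For $t\in V$ let
$$\Lambda(t)=\{v\in\fk:\ e^{isv}t\text{ converges as }s\to+\infty\}.$$
We call $t$ \emph{normalized} if $K$ contains a maximal compact torus $T_t$ of the stabilizer $G_t$. This can be arranged without changing $X_t$ or increasing $|t|$ (Lemma~\ref{lem:orbit}), and it is automatic if $K$ is a torus. The next definition is a relative form of King's stability with respect to a character \cite{Kin}.

\begin{definition}
A normalized point $t$ is \emph{$\Om$-stable} if $F_\Om(v)>0$ for every nonzero $v\in\Lambda(t)$ which commutes with $T_t$ and is orthogonal to $\ft_t$.
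\end{definition}

\begin{theorem}\label{thm:general}
There is $r>0$ with the following property. Let $t\in Z$ and $\Om\in H^{1,1}(X_t,\R)$ satisfy $|t|<r$ and $|\Om-\Om_0|<r$. Then $\Om$ is a K\"ahler class on $X_t$, and the following hold.
\begin{enumerate}
\item If $t$ is normalized, $X_t$ has an extremal metric in $\Om$ if and only if $t$ is $\Om$-stable. It has a CSCK metric in $\Om$ if and only if, in addition, $F_\Om$ vanishes on $\ft_t$.
\item Over all K\"ahler metrics on $X_t$ in the class $\Om$,
$$\inf\|S-\bar S\|_{L^2}=\sup\{-F_\Om(v):\ v\in\Lambda(t),\ |v|\le1\},$$
where $\bar S$ is the mean of the scalar curvature $S$.
\end{enumerate}
\end{theorem}

Suppose now that $X$ is toric, with compact torus $\TT\subset K$. Every class has type $(1,1)$, and $F_\Om$ is read off the moment polytope by formula \eqref{eq:futaki} below. The weights of $\TT$ on $V$ are read off the fan \cite{Il}. We use the push-forward action, so our weights are opposite to the degrees used in \cite{Il,RT}. Let $C(t)$ be the closed convex cone spanned by the weights occurring in $t$.

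\begin{theorem}\label{thm:toric}
Let $X$ be any extremal toric manifold, and let $(t,\Om)$ be as in Theorem~\ref{thm:general}. If $K=\TT$, then:
\begin{enumerate}
\item $X_t$ has a CSCK metric in $\Om$ if and only if $F_\Om$ lies in the relative interior of $C(t)$;
\item $X_t$ has an extremal metric in $\Om$ if and only if the point of $C(t)$ nearest to $F_\Om$ lies in the relative interior of $C(t)$;
\item $\inf\|S-\bar S\|_{L^2}=\operatorname{dist}(F_\Om,C(t))$.
\end{enumerate}
For general $K$, take $t$ normalized with $T_t\subset\TT$. Then (1) and (2) hold with the conditions imposed on $C(kt)$ for all $k\in K$ commuting with $T_t$, and (3) holds with the maximum of $\operatorname{dist}(F_\Om,C(kt))$ over $k\in K$.
\end{theorem}

For $K=\TT$ and $\Om=\Om_0$, condition (2) says that the weights of $t$ are balanced. So the criterion of \cite{RT} is necessary and sufficient in every K\"ahler class, and also for obstructed deformations. On surfaces, once the class may move, no condition on $t$ is left.

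\begin{theorem}\label{thm:surface}
Let $X$ be a smooth compact toric surface with a CSCK metric in the class $\Om_0$. Then every sufficiently small deformation of $X$ carries CSCK metrics in K\"ahler classes arbitrarily close to $\Om_0$.

In each dimension $n\ge3$, there is a toric CSCK manifold with arbitrarily small deformations that carry no CSCK metric in any K\"ahler class.
\end{theorem}

The additional ingredient is Proposition~\ref{prop:submersion}. It shows that the nondegeneracy condition of LeBrun and Simanca \cite{LS} holds on every non-rigid toric CSCK surface other than $\Xhat$.

\begin{remark}
When $\xi\neq0$, Theorem~\ref{thm:general} says nothing about deformations that do not preserve $\xi$. We show in \S\ref{sec:noninv} that no criterion in terms of weights can decide them. Theorem~\ref{thm:surface} is proved only for constant scalar curvature.
\end{remark}

\subsection{Plan of the paper}
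Section~\ref{sec:def} proves Theorem~\ref{thm:general}. The reduction to a finite dimensional moment map follows \cite{Sz,Br}, but our slice is not holomorphic (this also happens for bundles in \cite{De}). Its symplectic form only tames the complex structure, which is enough for a degree argument. Section~\ref{sec:toric} treats toric manifolds and surfaces. Section~\ref{sec:app} gives three examples that show the limits of these results.

\section{Deformations of extremal metrics}\label{sec:def}

\subsection{The moment map and the K-energy}
Our conventions are $v\lrcorner\,\om=-dh_v$ and $d^c\phi=-d\phi\circ J$. Diffeomorphisms act by push-forward, and integrals are taken against the symplectic volume form. The Hermitian scalar curvature is normalized to agree with the Riemannian one for K\"ahler metrics. By Fujiki and Donaldson \cite{Fu,D1}, for every Hamiltonian vector field $v$,
\begin{equation}\label{eq:FD}
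\int h_v\,dS_J(A)=\Sigma_J(-\cL_vJ,A),\qquad \Sigma_J(A',A)=c_0\int\operatorname{tr}(JA'A).
\end{equation}
Here $c_0>0$ is universal, and $\Sigma$ is a closed form on the space of compatible almost complex structures. In particular, $F_\Om$ does not depend on the invariant $J$ used to define it.

On a compact K\"ahler manifold, the K-energy is defined by $d\cM(\dot\phi)=-\int\dot\phi\,(S-\bar S)$. Let $T$ be a maximal compact torus in the reduced automorphism group, and $\xi_T\in\ft$ the extremal field of the class. The relative K-energy $\cM^T$ is defined on $T$-invariant metrics by replacing $S-\bar S$ with $S-\bar S-h_{\xi_T}$. It is $T^\C$-invariant, and it differs from a positive multiple of the entropy by $O(1+\mathbf J)$, where $\mathbf J$ is Aubin's functional. We use three results, valid in any K\"ahler class.

\begin{itemize}
\item[(E1)] If a path from $\phi_0$ to $\phi_1$ has $L^2$-length $L$, then $\cM(\phi_1)\ge\cM(\phi_0)-L\,\|S(\phi_0)-\bar S\|_{L^2}$ \cite{Ch,BB}.
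\item[(E2)] If the class contains an extremal metric, there are $\delta,C>0$ such that $\cM^T(\om')\ge\delta\inf_{\tau\in T^\C}\mathbf J(\tau^*\om')-C$ for all $T$-invariant $\om'$ in the class \cite{AJL}.
\item[(E3)] Metrics in the class with bounded entropy and uniformly bounded scalar curvature have potentials bounded in $W^{4,p}$ and are uniformly equivalent to a fixed metric \cite[Theorem 1.6 and \S3]{CC}.
\end{itemize}

\subsection{The Kuranishi family}
Identify first order variations of $J_0$ with $T^{1,0}$-valued $(0,1)$-forms. The Lie derivatives $\cL_wJ_0$ are then the $\delb$-exact forms. A variation $A$ has a symmetric part $A^+$, tangent to the $\om$-compatible structures, and a skew part $A^-$, which we identify with the $(0,2)$-form $A\lrcorner\,\om$.

Contraction with $\om$ commutes with $\delb$ up to sign, and identifies vector fields with $(0,1)$-forms. Using the Green operator, we can therefore add an exact form to the harmonic representative of $\tau\in V$ so that its skew part becomes harmonic. We then subtract the orthogonal projection onto the image of $\delb\,\grad^{1,0}$, which consists of symmetric tensors. The resulting representative $A_\tau$ is $\C$-linear and $K$-equivariant in $\tau$. By construction and \eqref{eq:FD},
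\begin{equation}\label{eq:rep}
A_\tau^-\text{ is harmonic},\qquad dS_{J_0}(A_\tau^+)=0 .
\end{equation}
We give $V$ the Hermitian norm $|\tau|^2=c_0\|A_\tau\|_{L^2}^2$, with flat K\"ahler form $\sigma_0$. The ball $B$ is taken for this norm, and we shrink it when needed.

Kuranishi's construction \cite{Ku}, carried out with the metric $\om$, gives a $K$-equivariant holomorphic family of almost complex structures $J_t$, $t\in B$. Its differential at $0$ sends a class to its harmonic representative. The integrable locus $Z$ is the zero set of a $K$-equivariant holomorphic map $\mathrm{ob}:B\to H^2(X,\Theta_X)$. The Hodge numbers are constant on $Z$, by semicontinuity and Fr\"olicher's inequality. The next two lemmas are versions of standard facts; compare \cite{CS,Doa}.

\begin{lemma}\label{lem:orbit}
Let $t\in Z$ and $x\in Gt\cap B$. Then $x\in Z$, and there is a biholomorphism $X_t\to X_x$ isotopic to the identity. Moreover $Gt$ contains a normalized point of norm at most $|t|$.
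\end{lemma}

\begin{proof}
Write $x=ke^{iv}t$ with $k\in K$ and $v\in\fk$, and put $t_s=e^{isv}t$. The function $|t_s|^2$ is convex, so $t_s\in B$ for $0\le s\le1$. By analytic continuation $\mathrm{ob}(t_s)=e^{isv}\mathrm{ob}(t)=0$.

Over the complex manifold $Gt\cap B$ we thus have a holomorphic family, on whose total space $K$ acts holomorphically. In the complexified infinitesimal action, $\zeta=a+ib\in\fg$ acts by the vector field $(j_x\zeta,\zeta x)$, where $j_x\zeta=a+J_xb$. In particular
\begin{equation}\label{eq:inf}
dJ_x(\zeta x)=-\cL_{j_x\zeta}J_x .
\end{equation}
The flow of $iv$ gives biholomorphisms $X_t\to X_{t_s}$, and $K$ is connected. This proves the first assertion. For later use, note that these maps send $j_t\zeta$ to $j_{t_s}(\Ad_{e^{isv}}\zeta)$ when $\zeta\in\fg_t$.

Every compact torus of $G$ is conjugate into $K$, so $Gt$ contains a normalized point $t'$. Take $v\in\ft_{t'}$ generic. Let $Q$ be the parabolic subgroup of those $q$ for which $e^{isv}qe^{-isv}$ converges. As $G=KQ$, we can write $t=kqt'$. Then $e^{isv}qt'\to lt'$, where $l\in G$ commutes with $T_{t'}$. The point $lt'$ is normalized, and $|lt'|\le|qt'|=|t|$.
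\end{proof}

Let $\fh(X_t)$ be the Lie algebra of holomorphic vector fields with zeros. On a compact K\"ahler manifold, these are the holomorphic fields annihilated by all holomorphic $1$-forms. Calabi's theorem \cite{Ca} gives $\fh(X)^\xi=j_0\fg$.

\begin{lemma}\label{lem:aut}
For small $t\in Z$, the map $j_t$ identifies the Lie algebras $\fg_t$ and $\fh(X_t)^\xi$. If $t$ is normalized, $T_t$ is a maximal compact torus of the reduced automorphism group of $X_t$.
\end{lemma}

\begin{proof}
We have $\int\theta(a)\,\om^n=0$ for every closed $1$-form $\theta$ and every $a\in\fk$. Hence
\begin{equation}\label{eq:theta}
\int\theta(j_t\zeta)\,\om^n=0\qquad\text{for }\zeta\in\fg\text{ and }\theta\text{ holomorphic on }X_t .
\end{equation}
Together with \eqref{eq:inf}, this shows that $j_t$ maps $\fg_t$ into $\fh(X_t)^\xi$. It is injective for small $t$, and it respects brackets because it comes from an infinitesimal action.

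Suppose that $t_m\to0$ and $w_m\in\fh(X_{t_m})^\xi\setminus j_{t_m}\fg_{t_m}$. Write $w_m=j_{t_m}\zeta_m+w'_m$ with $w'_m$ orthogonal to $j_0\fg$ in $L^2$. By \eqref{eq:inf},
$$\cL_{w'_m}J_{t_m}=dJ_{t_m}(\zeta_mt_m).$$
We may rescale so that $|\zeta_mt_m|+\|w'_m\|_{L^2}=1$. By elliptic estimates, a subsequence of $(\zeta_mt_m,w'_m)$ converges to a nonzero pair $(\tau,w')$ with $\cL_{w'}J_0=dJ_0(\tau)$. The left side is exact and the right side is harmonic. So $\tau=0$, and $w'$ is holomorphic and $\xi$-invariant.

As $h^{1,0}$ is constant, every holomorphic $1$-form on $X$ is a limit of holomorphic $1$-forms on the $X_{t_m}$. By \eqref{eq:theta} it annihilates $w'$. Thus $w'\in j_0\fg$, which forces $w'=0$, a contradiction.

Now let $T=T_t$. Note that $\xi\in\ft$. The centralizer of $T$ in $\fg_t$ is $\ft^\C\oplus\mathfrak n$, where $\mathfrak n$ consists of nilpotent elements. Suppose that $T$ lies in a larger compact torus $T'$ of the reduced automorphism group. By the first part, there is $\nu\in\mathfrak n$ with $0\ne j_t\nu\in\ft'\oplus J_t\ft'$. At a fixed point of $T'$, the linearization of $j_t\nu$ has a nonzero eigenvalue.

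By the Hilbert--Mumford--Birkes theorem \cite{Bi}, there is $v\in\fk$ such that $e^{isv}(t,\nu)$ converges in $V\oplus\fg$ to a point $(t_\infty,\nu_\infty)$ with closed orbit. The stabilizer of this point is reductive, and $\nu_\infty$ is a nilpotent central element of its Lie algebra. So $\nu_\infty=0$. Since $|e^{isv}t|\le|t|$, the proof of Lemma~\ref{lem:orbit} shows that $j_t\nu$ is conjugate by diffeomorphisms to vector fields tending to $0$ in $C^1$. All eigenvalues at its zeros therefore vanish, a contradiction.
\end{proof}

\subsection{Reduction to finite dimensions}
Call $(t,\Om)$ \emph{admissible} if $t\in Z$ and $\Om$ has type $(1,1)$ on $X_t$. The following slice is defined for all pairs near $(0,\Om_0)$, admissible or not. This is why the singularities of $Z$ play no role.

\begin{proposition}\label{prop:slice}
For $t\in B$ and $\Om$ near $\Om_0$, there are $\om_\Om$-compatible almost complex structures $\Jh_t$ and diffeomorphisms $\Psi_t$ isotopic to the identity, smooth in $(t,\Om)$ and $K$-equivariant in $t$, with the following properties.
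\begin{itemize}
\item[(a)] The pair $(t,\Om)$ is admissible if and only if $t\in Z$ and $\Jh_t=\Psi_t^*J_t$.
\item[(b)] At $(0,\Om_0)$, the derivative of $\Jh_t$ in the direction $\tau\in V$ is $A_\tau^+$.
\item[(c)] Define $\mu(t)\in\fk$ by $\langle\mu(t),v\rangle=\int h_vS(\Jh_t)$. If $\mu(t)\cdot t=0$, then $S(\Jh_t)-\bar S=h_{\mu(t)}$.
\end{itemize}
\end{proposition}

\begin{proof}
Write $A_\tau=dJ_0(\tau)+\cL_{w(\tau)}J_0$, with $w$ linear and equivariant. Let $\psi_t$ be the time one flow of $w(t)$, and put $I_t=\psi_t^*J_t$. The derivative of $I_t$ at $0$ is $\tau\mapsto A_\tau$.

\emph{Step 1: the type of the form.} Average the metric of $X$ over $I_t$ to make it Hermitian. Let $\Delta_t=\delb_t\delb_t^*+\delb_t^*\delb_t$ act on the $(0,2)$-forms of $I_t$. Let $\Pi_t$ be its spectral projector for the eigenvalues near $0$. It has rank $h^{0,2}(X)$ and is smooth in $t$. Denote by $\eta$ the $(0,2)$-part of $\om_\Om$ for $I_t$, and set
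$$\lambda_0=-2\operatorname{Re}\ \delb_t^*(\Delta_t+\Pi_t)^{-1}\eta .$$
If $(t,\Om)$ is admissible, then $\Pi_t$ is the harmonic projector and $\eta$ is $\delb_t$-exact. So $\om_\Om+d\lambda_0$ has type $(1,1)$ for $I_t$. At $(0,\Om_0)$ the form $\eta$ vanishes, and its derivative in $t$ is harmonic by \eqref{eq:rep}. Hence $\lambda_0=O(|t|^2)$ when $\Om=\Om_0$.

\emph{Step 2: the scalar curvature.} For a small function $\phi$ put
$$\lambda=\lambda_0-d\phi\circ I_t,\qquad\beta=\om_\Om+d\lambda .$$
The form $\beta$ tames $I_t$. Let $I_t^\beta$ be the $\beta$-compatible structure given by the polar decomposition of $\beta$ with respect to the symmetric part of $\beta(\cdot,I_t\cdot)$. This is a pointwise operation. It leaves $I_t$ unchanged if $I_t$ is already compatible with $\beta$. For $\beta=\om$, its derivative at $J_0$ is $A\mapsto A^+$. Consider the fourth order equation
\begin{equation}\label{eq:IFT}
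S(\beta,I_t^\beta)=h_u+\lambda(u)+a .
\end{equation}
The unknowns are $u\in\fk$, $a\in\R$, and $\phi\in C^{4,\alpha}$ orthogonal to the Killing potentials of $\om$, constants included.

At $(0,\Om_0)$ a solution is $(\phi,u,a)=(0,\xi,\bar S)$. The variation of the scalar curvature there is $-2\mathbb L\dot\phi+d^c\dot\phi(\xi)$. Here $\mathbb L$ is the real Lichnerowicz operator, which is elliptic and self-adjoint, and whose kernel is the space of Killing potentials \cite{LS}. The linearization of \eqref{eq:IFT} is thus the isomorphism
$$(\dot\phi,\dot u,\dot a)\mapsto-2\mathbb L\dot\phi-h_{\dot u}-\dot a .$$
The implicit function theorem gives a unique nearby solution for each $(t,\Om)$. By elliptic regularity it is jointly smooth, and by uniqueness it is $K$-equivariant. By Step 1 and \eqref{eq:rep}, the $t$-derivative of the equation vanishes at the base point. So $\lambda=O(|t|^2)$ when $\Om=\Om_0$.

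\emph{Step 3: Moser's trick.} Applied to the path $\om_\Om+s\,d\lambda$ with primitive $\lambda$, it gives a smooth equivariant family of diffeomorphisms $f_t$ with $f_t^*\beta=\om_\Om$. Set $\Jh_t=f_t^*I_t^\beta$ and $\Psi_t=\psi_t\circ f_t$. For an admissible pair, $\beta$ is a K\"ahler form for $I_t$, so $\Jh_t=\Psi_t^*J_t$. The converse in (a) is clear. Property (b) follows from $\lambda=O(|t|^2)$.

For $v\in\fk$, let $e(v)$ be the function $(h_v+\lambda(v))\circ f_t$ minus its mean. Let $\pi$ be the $L^2$-projection onto $\{h_v:v\in\fk\}\simeq\fk$. The endomorphism $\pi e$ of $\fk$ is close to the identity, hence injective. By \eqref{eq:IFT}, we have $S(\Jh_t)-\bar S=e(u)$ and $\mu(t)=\pi e(u)$.

If $v\cdot t=0$, then $\lambda$ and $f_t$ are $v$-invariant. So $h_v+\lambda(v)$ is a Hamiltonian of $v$ for $\beta$, and $e(v)=h_v$. If this applies to $v=\mu(t)$, we get $\pi e(v)=\pi e(u)$. Hence $u=v$, which proves (c).
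\end{proof}

By (a), $\Om$ is a K\"ahler class on $X_t$ for every admissible pair, and admissibility is a closed condition. By Lemma~\ref{lem:orbit}, it passes from $(t,\Om)$ to $(x,\Om)$ for all $x\in\overline{Gt}\cap B$.

\subsection{The finite dimensional problem}
Define $\xi_\Om\in\fk$ by $\langle\xi_\Om,\cdot\rangle=F_\Om$. Then $\mu(0)=\xi_\Om$, and $\xi_\Om\to\xi$ as $\Om\to\Om_0$.

Write $\sigma_0=\sigma_0^++\sigma_0^-$, according to the splitting $A_\tau=A_\tau^++A_\tau^-$. The group $K$ acts trivially on harmonic forms, so $\sigma_0^-(vx,\cdot)=0$ for $v\in\fk$ and $x\in V$. By \eqref{eq:FD}, the closed invariant form $\sigma=\Jh^*\Sigma+\sigma_0^-$ on $B$ satisfies
\begin{equation}\label{eq:moment}
d\langle\mu,v\rangle_x=\sigma(vx,\cdot).
\end{equation}
By Proposition~\ref{prop:slice}(b), $\sigma=\sigma_0$ at $(0,\Om_0)$. Thus $\varepsilon=\sup_{|x|\le2\rho}|\sigma-\sigma_0|$ tends to $0$ as $(\rho,\Om)\to(0,\Om_0)$.

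We now extend $\sigma$ and $\mu$ to all of $V$. Let $\vartheta$ be the radial primitive of $\sigma-\sigma_0$, so that $|\vartheta_x|\le\varepsilon|x|$. Let $\chi$ be a fixed cut-off function of $|x|/\rho$, equal to $1$ for $|x|\le\rho$ and to $0$ for $|x|\ge2\rho$. Let $\mu_0$ be the quadratic moment map of $\sigma_0$, given by $\langle\mu_0(x),v\rangle=\frac12(ivx,x)$. Put
$$
\widetilde\sigma=\sigma_0+d(\chi\vartheta),\qquad
\langle\tmu(x),v\rangle=F_\Om(v)+\langle\mu_0(x),v\rangle-\chi\,\vartheta_x(vx).
$$
This pair is equivariant, satisfies \eqref{eq:moment} on $V$, and agrees with $(\sigma,\mu)$ for $|x|\le\rho$. With $C$ independent of $\rho$ and $\Om$,
\begin{equation}\label{eq:close}
|\widetilde\sigma-\sigma_0|\le C\varepsilon,\qquad|\tmu(x)-\xi_\Om-\mu_0(x)|\le C\varepsilon|x|^2 .
\end{equation}
So for small $\varepsilon$ we have $\widetilde\sigma(y,iy)>0$ for all $y\ne0$. Note also that
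\begin{equation}\label{eq:fixed}
\langle\tmu(x),v\rangle=F_\Om(v)\qquad\text{whenever }vx=0 .
\end{equation}

\begin{lemma}\label{lem:small}
Fix $\rho$ small enough. There are $r,\delta>0$ such that, if $|t|<r$ and $|\Om-\Om_0|<r$, every $x\in\overline{Gt}$ with $|\tmu(x)|^2\le|\xi_\Om|^2+\delta$ satisfies $|x|<\rho$.
\end{lemma}

\begin{proof}
Let $p_i$ be homogeneous generators of $\C[V]^G$, of degrees $d_i>0$, and put $q=\sum|p_i|^{2/d_i}$. The function $|\mu_0|+q$ is continuous and homogeneous of degree $2$. It vanishes only at $0$: a zero of $\mu_0$ has closed orbit by the Kempf--Ness theorem, and a zero of $q$ has $0$ in its orbit closure. As $q(x)=q(t)$, we obtain $|x|^2\le C(|\mu_0(x)|+|t|^2)$. For small $\varepsilon$, \eqref{eq:close} then gives
$$|x|^2\le C'\big(|\tmu(x)-\xi_\Om|+|t|^2\big).$$
Since $\xi$ acts trivially on $V$, \eqref{eq:fixed} gives $\langle\tmu(x),\xi\rangle=\langle\xi_\Om,\xi\rangle$. The hypothesis therefore reads $|\tmu(x)-\xi|^2\le|\xi_\Om-\xi|^2+\delta$. So $|\tmu(x)-\xi_\Om|$ is small when $r$ and $\delta$ are.
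\end{proof}

The next lemma replaces the minimization of a Kempf--Ness functional, as in \cite{Te}. Such a functional need not exist for a taming form.

\begin{lemma}\label{lem:degree}
Let $t\in V$, let $\fp\subset\fk$ be a subspace, and let $a\ge0$. Suppose that $F_\Om(v)>-a$ for all unit vectors $v\in\fp\cap\Lambda(t)$. Then $|\mathrm{pr}_\fp\,\tmu(e^{iv}t)|\le a$ for some $v\in\fp$.
\end{lemma}

\begin{proof}
For a unit vector $v\in\fp$, put $g_v(s)=\langle\tmu(e^{isv}t),v\rangle$. This function is nondecreasing, since its derivative is $\widetilde\sigma(vx,ivx)$ at $x=e^{isv}t$. If $v\in\Lambda(t)$, it tends to $F_\Om(v)$ by \eqref{eq:fixed}. Otherwise $t$ has a component in a positive eigenspace of the Hermitian operator $iv$. Then $g_v\to+\infty$, because $\tmu=\xi_\Om+\mu_0$ outside a ball.

The open sets $\{v:g_v(s)>-a\}$ increase with $s$ and cover the unit sphere of $\fp$. So one of them, say for $s=s_0>0$, is the whole sphere. The vector field
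$$v\mapsto\mathrm{pr}_\fp\,\tmu(e^{iv}t)+av/s_0$$
then points outwards along the boundary of the ball of radius $s_0$ in $\fp$. By Brouwer's theorem it has a zero in that ball.
\end{proof}

\subsection{Proof of Theorem \ref{thm:general}}
Fix $r<\rho$ as in Lemma~\ref{lem:small}, and an admissible pair $(t,\Om)$ as in the theorem. We identify $X_t$ with $(M,\Jh_t)$.

\begin{lemma}\label{lem:ray}
Let $v\in\Lambda(t)$, and let $t_\infty$ be the limit of $t_s=e^{isv}t$. There are biholomorphisms $\Phi_s:(M,\Jh_t)\to(M,\Jh_{t_s})$, commuting with every element of $K$ that fixes $t$ and $v$, such that $\om_s=\Phi_s^*\om_\Om$ has a potential $\phi_s$ with
$$\dot\phi_s\circ\Phi_s^{-1}=-h_v+O(e^{-cs})$$
uniformly, for some $c>0$. Consequently $\cM(\phi_s)=sF_\Om(v)+O(1)$, and the path up to time $s$ has length $s|v|+O(1)$.
\end{lemma}

\begin{proof}
The convergence $t_s\to t_\infty$ is exponential, and $vt_\infty=0$. Take the maps of Lemma~\ref{lem:orbit}, composed with $\Psi_t$ and $\Psi_{t_s}^{-1}$. They are generated by vector fields $Y_s$, equal to $\Psi_{t_s}^*(J_{t_s}v)$ plus a term linear in $\dot t_s$. So $Y_s$ converges exponentially in $C^\infty$ to $\Jh_{t_\infty}v=-\grad\,h_v$.

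The form $\cL_{Y_s}\om_\Om=(\Phi_s)_*\dot\om_s$ is exact and of type $(1,1)$ for $\Jh_{t_s}$. It therefore equals $dd^c\varphi_s$ for a function $\varphi_s$ of mean zero, and we take $\dot\phi_s=\varphi_s\circ\Phi_s$. Taking traces, $\varphi_s$ solves a Laplace equation whose coefficients and right side converge exponentially. Hence $\varphi_s\to-h_v$ exponentially. Finally
$$\frac{d}{ds}\cM(\phi_s)=\langle\mu(t_\infty),v\rangle+O(e^{-cs}),$$
and \eqref{eq:fixed} applies.
\end{proof}

\emph{Stability implies existence.} Let $T=T_t$, and let $\fp$ be the orthogonal complement of $\ft$ in the centralizer $\fk^T$. Lemma~\ref{lem:degree} with $a=0$ gives $v\in\fp$ such that $x=e^{iv}t$ satisfies $\tmu(x)\perp\fp$. The point $x$ is fixed by $T$, so $\tmu(x)\in\fk^T$, and therefore $\tmu(x)\in\ft$. By \eqref{eq:fixed}, $\tmu(x)=\mathrm{pr}_\ft\,\xi_\Om$.

Lemma~\ref{lem:small} now gives $|x|<\rho$. Thus $\mu(x)=\tmu(x)$, and this element fixes $x$. By Proposition~\ref{prop:slice}, $(\om_\Om,\Jh_x)$ is an extremal K\"ahler structure on $X_x\simeq X_t$, with extremal field $\mathrm{pr}_\ft\,\xi_\Om$. It is CSCK if $F_\Om|_\ft=0$. That condition is also necessary for a CSCK metric, since by \eqref{eq:fixed} $F_\Om|_\ft$ is the Futaki invariant of $(X_t,\Om)$ on $\ft$.

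\smallskip
\emph{Existence implies stability.} Suppose that $X_t$ has an extremal metric in $\Om$, and that $F_\Om(v)\le0$ for some nonzero $v\in\fp\cap\Lambda(t)$. By Lemma~\ref{lem:aut}, $T$ is a maximal torus for $X_t$. The metrics $\om_s$ of Lemma~\ref{lem:ray} are $T$-invariant. As $v\perp\ft$, that lemma also gives $\cM^T(\om_s)=sF_\Om(v)+O(1)$, which is bounded above.

By (E2), there are $\tau_m\in T^\C$ such that $\mathbf J(\tau_m^*\om_m)$ is bounded for $m\in\mathbb N$. The metrics $\tau_m^*\om_m$ then have bounded entropy. They are isometric to $(\om_\Om,\Jh_{t_m})$, so they also have bounded scalar curvature. By (E3), the maps $\Phi_m\circ\tau_m$ are uniformly bi-Lipschitz for a fixed metric on $M$. A subsequence converges to a bi-Lipschitz homeomorphism $(M,\Jh_t)\to(M,\Jh_{t_\infty})$. The limit solves the Cauchy--Riemann equations weakly, so it is a biholomorphism.

But $T$ and $v$ generate a larger torus of Hamiltonian isometries of $(\om_\Om,\Jh_{t_\infty})$. This contradicts the maximality of $T$, and proves (1).

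\smallskip
\emph{The infimum.} Let $m_0\in[0,|\xi_\Om|]$ be the supremum in (2). By Lemma~\ref{lem:ray} and (E1), every metric in the class satisfies $\|S-\bar S\|_{L^2}\ge m_0$.

Lemma~\ref{lem:degree}, applied with $\fp=\fk$ and any $a>m_0$, gives $\inf_{Gt}|\tmu|\le m_0$. By Lemma~\ref{lem:small}, $|\tmu|$ attains its minimum over $\overline{Gt}$ at a point $x$ with $|x|<\rho$. Put $v=\mu(x)$. The derivative of $|\mu(e^{isv}x)|^2$ at $s=0$ is $2\sigma(vx,ivx)$, so $vx=0$. Proposition~\ref{prop:slice}(c) gives $\|S(\Jh_x)-\bar S\|_{L^2}=|v|\le m_0$. Points of $Gt$ tending to $x$ define metrics on $X_t$ in $\Om$ for which $\|S-\bar S\|_{L^2}$ tends to $|v|$. This proves (2). \qed

\section{The toric case}\label{sec:toric}

Let $X$ be toric, and let $P$ be the moment polytope of a K\"ahler class $\Om$. View $h\in\mathrm{Lie}\,\TT$ as a linear function on $P$. Up to a positive dimensional constant \cite{D2},
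\begin{equation}\label{eq:futaki}
F_\Om(h)=\int_{\partial P}h-\frac{|\partial P|}{|P|}\int_Ph ,
\end{equation}
where $P$ and its facets carry their lattice measures.

\subsection{The stability criterion}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
For $v\in\mathrm{Lie}\,\TT$, the operator $e^{isv}$ acts on the weight space of $R$ by $e^{-sR(v)}$. Hence $\Lambda(t)\cap\mathrm{Lie}\,\TT$ is the dual cone $C(t)^\vee$. The annihilator of $C(t)$ is $\ft_t$, by the maximality of $T_t$.

Let $F'$ be the orthogonal projection of $F_\Om$ onto the span of $C(t)$. By convex duality, $F_\Om$ is positive on the nonzero elements of $C(t)^\vee\cap\ft_t^\perp$ if and only if $F'$ lies in the relative interior of $C(t)$. This is equivalent to the condition in (2). Also, $F_\Om$ vanishes on $\ft_t$ if and only if $F_\Om=F'$. Finally,
$$\sup\{-F_\Om(v):v\in C(t)^\vee,\ |v|\le1\}=\operatorname{dist}(F_\Om,C(t)).$$
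So the case $K=\TT$ follows from Theorem~\ref{thm:general}.

In general, every $v\in\fk$ is conjugate into $\mathrm{Lie}\,\TT$ by some $k\in K$. If $v$ commutes with $T_t$, we can take $k$ commuting with $T_t$. The character $F_\Om$ and the inner product are $\Ad$-invariant, and $\Ad_k\Lambda(t)=\Lambda(kt)$. It remains to apply the argument above to the points $kt$.
\end{proof}

\subsection{Toric surfaces}
We use standard facts on toric surfaces from \cite{Oda}. To an edge of $P$ we attach its lattice length $\ell$ and the integer $b=-D^2$, where $D$ is the corresponding curve. If $P$ has $N$ edges, then $\sum D^2=12-3N$, that is,
\begin{equation}\label{eq:twelve}
\sum_{\text{edges}}(3-b)=12 .
\end{equation}

\begin{proposition}\label{prop:submersion}
Let $X$ be a smooth compact toric surface with $N\ge7$, such that $b\ge1$ for all edges. If $X$ is not the surface $\Xhat$ of \S\ref{sec:example}, then $\Om\mapsto F_\Om\in(\mathrm{Lie}\,\TT)^*$ is a submersion on the whole K\"ahler cone. For $\Xhat$, the critical classes form a nowhere dense subset of the set of classes with centrally symmetric polygon.
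\end{proposition}

\begin{proof}
Let $\Om$ be a critical class. Choose $h\ne0$ such that $\Om\mapsto F_\Om(h)$ has zero differential there. Translate and rescale $P$ so that its barycentre is $0$ and $|\partial P|=2|P|$. We think of $h$ as a height function.

\smallskip
\emph{Step 1: the equations.} At a vertex $p$, let $u_p,u'_p$ be the primitive vectors along the two edges leaving $p$. Put
$$x_p=h(p),\qquad w_p=-h(u_p+u'_p).$$
When all edges move outwards at unit lattice speed, $x_p$ changes at the rate $w_p$, and each length $\ell$ changes at the rate $k=2-b$. Hence, on an edge $pq$,
$$k(x_q-x_p)=\ell(w_q-w_p).$$
The derivative of $\int_Ph$ under this motion is $\int_{\partial P}h$. Its derivative when the edge $pq$ moves alone is $\ell(x_p+x_q)/2$. The two motions commute, and $\int_Ph=0$. So the derivative of \eqref{eq:futaki} with respect to the edge $pq$ vanishes if and only if
$$(k-2\ell)(x_p+x_q)+\ell(w_p+w_q)=0 .$$
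With $\kappa=1-k/\ell$, the last two equations give
\begin{equation}\label{eq:edge}
w_p=x_p+\kappa x_q,\qquad w_q=x_q+\kappa x_p .
\end{equation}
Thus $x_p(w_p-x_p)$ has the same value $c$ at all vertices, and
\begin{equation}\label{eq:quadratic}
x_p^2-w_px_p+c=0,\qquad \kappa\,x_px_q=c,\qquad k\,x_px_q=\ell\,(x_px_q-c).
\end{equation}

An edge $pq$ with $b=1$ is obtained by cutting off a corner $z$ of a larger Delzant polygon. Its two neighbours leave $p$ and $q$ in primitive directions of heights $-w_q$ and $-w_p$ respectively. Therefore
\begin{equation}\label{eq:uncut}
x_z=x_q+\ell w_p,\qquad w_z=w_p+w_q .
\end{equation}
If $pq$ is an edge of $P$ itself, \eqref{eq:edge} turns this into
\begin{equation}\label{eq:uncut2}
x_z=\ell(x_p+x_q),\qquad x_z-w_z=\frac{(\ell-1)^2}{\ell}(x_p+x_q).
\end{equation}

\smallskip
\emph{Step 2: hexagons.} Suppose that two edges with $b=1$ meet at a vertex $p_0$, leaving it in the primitive directions $u$ and $u'$. The oriented edge directions of $P$ form a smooth fan, with $v_{i-1}+v_{i+1}=b_iv_i$. Around $p_0$ they read
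$$u'-b''(u+u'),\quad -u-u',\quad -u',\quad u,\quad u+u',\quad u'+(b'-1)(u+u'),$$
where $b',b''\ge1$. The first and last vectors lie at lattice distance one from the line $\R(u+u')$. By smoothness, every lattice point between them at that distance is a ray. In particular $u'$ and $-u$ are rays.

So $P$ is obtained by repeatedly cutting corners from a hexagon $p_0p_1\dots p_5$ with edge directions $u$, $u+u'$, $u'$, $-u$, $-u-u'$, $-u'$. Put $\alpha=h(u)$, $\beta=h(u')$, $\gamma=\alpha+\beta$ and $x_i=h(p_i)$. The values of $w$ at the vertices $p_0,\dots,p_5$ of the hexagon are
$$-\gamma,\quad-\beta,\quad\alpha,\quad\gamma,\quad\beta,\quad-\alpha .$$
Let $\ell_i$ be the length of $p_{i-1}p_i$. Then $x_1+x_4-x_0-x_3=\alpha(\ell_1-\ell_4)$ and $x_2+x_5-x_0-x_3=\beta(\ell_6-\ell_3)$. The hexagon closes up, so $\ell_1-\ell_4=\ell_3-\ell_6$. It follows that
\begin{equation}\label{eq:hexagon}
\gamma(x_0+x_3)=\beta(x_1+x_4)+\alpha(x_2+x_5).
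\end{equation}
This identity holds whichever vertex of the hexagon is labelled $p_0$.

\smallskip
\emph{Step 3: the case $c\le0$ is impossible.} By \eqref{eq:quadratic}, an edge with $b\ge2$ meets the line $h=0$. It is not horizontal, since $0$ is interior to $P$. Along such an edge, $w$ does not increase with the height.

Suppose that two such edges are both ascending, or both descending, for the boundary orientation. Then they share a vertex of height $0$, so $c=0$. Their other endpoints then satisfy $w=x$, contradicting the monotonicity of $w$. So there are at most two edges with $b\ge2$, one ascending and one descending.

As $N\ge7$, two edges with $b=1$ are adjacent, and Step 2 applies. Two cuts of the hexagon would produce three edges with $b\ge2$. So exactly one corner is cut, and we relabel the hexagon to make it $p_3$. Replacing $h$ by $-h$ if necessary, we have $\alpha,\beta>0$. Then $x_2,x_4\le0$ and $x_0,x_1,x_5<0$.

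Each of these five heights is therefore the smaller root $(w-d(w))/2$ of its quadratic equation, where $d(w)=\sqrt{w^2-4c}$. Also $x_3\ge\gamma$, by \eqref{eq:uncut2}. Now \eqref{eq:hexagon} gives
$$-\gamma\sqrt{|c|}\le\tfrac12\gamma\,(\gamma-d(\gamma))\le-\beta\,d(\beta)-\alpha\,d(\alpha)<-2\gamma\sqrt{|c|},$$
which is absurd.

\smallskip
\emph{Step 4: the two arcs.} From now on $c>0$. No vertex has height $0$, and $w_p$ has the sign of $x_p$, with $|w_p|>|x_p|$. Two \emph{crossing} edges meet the line $h=0$, and they have $b=1$ by \eqref{eq:quadratic}. The remaining edges form an upper arc and a lower arc. On these arcs,
\begin{equation}\label{eq:types}
b=1\iff x_px_q>c,\qquad b=2\iff x_px_q=c .
\end{equation}

Consider an edge of the upper arc with $b=1$. As $w_p,w_q>0$, both of its neighbours go strictly down from it, so it contains the top face of $P$. The lower arc behaves symmetrically. Hence the number $j$ of edges with $b=1$ in an arc is at most $2$, and if $j=2$ they are adjacent.

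Along an arc, the products $x_px_q$ strictly increase and then strictly decrease, apart from a possible tie at the maximum. By \eqref{eq:types}, the edges with $b\le2$ are consecutive. At most two of them have $b=2$, and these lie at the ends of the block. So an arc contributes at most $2j+2$ to \eqref{eq:twelve}, while the two arcs together contribute $8$. In particular each arc contains an edge with $b\le2$, and so $\max_Ph\ge\sqrt c$.

\smallskip
\emph{Step 5: no arc has $j=2$.} Suppose that the lower arc does; the other case follows by changing the sign of $h$. Apply Step 2 at the lowest vertex $p_0$. Then $\alpha,\beta>0$, and only the corners $p_2,p_3,p_4$ can be cut. The points $p_0,p_1,p_5$ are vertices of $P$ of negative height. For $w\ge2\sqrt c$, let $a(w)\le A(w)$ be the roots of $x^2-wx+c$.

We first examine the corner $p_2$. All edges with directions from $u$ to $u'$ are ascending. By Step 4, an edge with $b=1$ strictly between these two directions lies in neither arc, so it is the ascending crossing edge. If $p_2$ is not cut, this edge is $p_1p_2$. If $p_2$ is cut, it is the only edge with $b=1$ among those that replace $p_2$.

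Suppose that more than one edge replaces $p_2$. After blowing down the crossing edge, another of them has $b=1$. So one of them is adjacent to the crossing edge and has $b=2$ in $P$. Its other neighbour is ascending and farther from the line $h=0$, and so has $b=1$ by \eqref{eq:types}. But this neighbour either replaces $p_2$ or is a side of the hexagon at $p_2$, and in both cases $b\ge2$. Hence $p_2$ is cut at most once.

Suppose that $p_2$ is cut once, by the crossing edge $pq$ with $x_p<0<x_q$. Both neighbours of $pq$ have $b\ge2$, so $|x_p|,x_q<\sqrt c$. Thus $\kappa=c/(x_px_q)<-1$. By \eqref{eq:edge} and \eqref{eq:uncut}, we have $(1+\kappa)(x_p+x_q)=\alpha>0$, so $x_2<0$ by \eqref{eq:uncut2}. The edge $p_1p$ has $b=2$, so $|x_1|>\sqrt c$. In summary,
\begin{equation}\label{eq:side}
\text{if }p_2\text{ is cut, then }x_2<0\text{ and }x_1=-A(\beta).
\end{equation}
The same discussion applies to $p_4$, with $u$ and $u'$ exchanged. It also shows that the edges of $P$ with directions from $u'$ to $-u$ all belong to the upper arc.

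Next we claim that
\begin{equation}\label{eq:top}
x_0+x_3\ge0,\quad\text{with strict inequality if }p_3\text{ is cut}.
\end{equation}
We know that $-x_0\le A(\gamma)<\gamma$. If $p_3$ is not cut, it is the top of $P$. Then $x_3\ge\sqrt c$, so $x_3=A(\gamma)$.

If $p_3$ is cut, undo the cuts one at a time. Two exceptional curves of self-intersection $-1$ over a point cannot meet. So by Step 4, only one of the edges replacing $p_3$ has $b=1$, and each later edge to be removed ends at the corner just restored. The first edge removed has $\ell>1$ by \eqref{eq:quadratic}, and its corner satisfies $x_z>w_z$ by \eqref{eq:uncut2}. Removing an edge adds its length to that of each neighbour, so the later edges also have $\ell>1$. Let $pq$ be such an edge, with $q$ the corner just restored and $p$ an upper vertex of $P$. By \eqref{eq:uncut},
$$x_z-w_z=(x_q-w_q)+(\ell-1)w_p>0 .$$
By induction $x_3>\gamma$, which proves \eqref{eq:top}.

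If neither $p_2$ nor $p_4$ is cut, then $p_3$ is, since $N\ge7$. The two sides of the hexagon at $p_3$ then have $b\ge2$ in $P$. So $x_2=a(\alpha)\le-x_5$ and $x_4=a(\beta)\le-x_1$. The right side of \eqref{eq:hexagon} is nonpositive and the left side is positive, a contradiction.

Otherwise we may assume by symmetry that $p_2$ is cut. By \eqref{eq:side}, $x_2+x_5<0$. The height $x_4$ is either negative or a root of $x^2-\beta x+c$, so $x_1+x_4\le0$. The right side of \eqref{eq:hexagon} is negative, which contradicts \eqref{eq:top}.

\smallskip
\emph{Step 6: the octagon.} Both arcs now have $j\le1$. So each contributes exactly $4$ to \eqref{eq:twelve}, and contains consecutive edges with $b=(2,1,2)$. The edges just before and after such a block have opposite directions. The eight vertices of the two blocks therefore account for the total turning angle $2\pi$. Hence $P$ is an octagon with $b$ alternately $1$ and $2$, that is, $X=\Xhat$.

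Each vertex lies on an edge with $b=2$. This edge is not horizontal by Step 4, and $w$ takes the same value at its two ends. So the heights of the ends are the two roots of $x^2-wx+c$. Thus $(h,c)$ determines all heights and the lengths of these edges. By \eqref{eq:quadratic}, it determines the other four lengths too. Since the fan is centrally symmetric, opposite edges get equal lengths, so $P$ is centrally symmetric.

We may assume that $h$ lies on a fixed circle. The normalized critical polygons then form a semialgebraic set of dimension at most $2$. The centrally symmetric octagons with $|\partial P|=2|P|$ form a manifold of dimension $3$. This completes the proof.
\end{proof}

\begin{proof}[Proof of the first part of Theorem \ref{thm:surface}]
The automorphism group of $X$ is reductive, by the Matsushima--Lichnerowicz theorem. If some edge has $b\le0$, the corresponding curve moves, so the fan has a Demazure root $R$. Then $-R$ is also a root, so all but two of the rays lie in $\ker R$, and $N\le4$. This leaves only $\P^2$ and $\P^1\times\P^1$, which are rigid.

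Otherwise all $b\ge1$. Then there is no root, so $K=\TT$, and $N\ge6$ by \eqref{eq:twelve}. If $N=6$, then $X$ is the del Pezzo surface of degree $6$, which is rigid.

Let $N\ge7$, and let $U$ be any small neighbourhood of $\Om_0$. The Futaki invariant vanishes at $\Om_0$ and on all centrally symmetric polygons. By Proposition~\ref{prop:submersion}, $U$ contains a zero of $\Om\mapsto F_\Om$ at which this map is a submersion. So the image of $U$ is a neighbourhood of $0$, and it meets the relative interior of every cone $C(t)$. We conclude by Theorem~\ref{thm:toric}, whose radius $r$ does not depend on $U$.
\end{proof}

\section{Applications}\label{sec:app}

The first two examples are projective bundles $X=\P(E)\to Y$, where $Y$ is a toric Fano manifold and $E$ is a sum of line bundles. All holomorphic vector fields on $Y$ lift to $X$, and $H^i(Y,\Theta_Y)=0$ for $i>0$. The relative tangent sequence therefore gives isomorphisms
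\begin{equation}\label{eq:bundle}
H^i(Y,\mathrm{End}_0E)\simeq H^i(X,\Theta_X),\qquad i\ge1,
\end{equation}
which are compatible with brackets.

\subsection{Deformations with no CSCK metric}
We prove the second part of Theorem~\ref{thm:surface}. Let $X=\P(\cO\oplus\cO(2,-2))$ over $\P^1\times\P^1$. Every K\"ahler class of $X$ contains an extremal metric \cite{Hw}, and $\fg=\mathfrak{sl}_2\oplus\mathfrak{sl}_2\oplus\C$. The exchange of the two factors of the base lifts to an involution of $X$, which acts by $-1$ on the centre of $\fg$. A class invariant under this involution has zero Futaki invariant, so it is CSCK.

By \eqref{eq:bundle}, $H^2(X,\Theta_X)=0$, and $V$ is the sum of the adjoint representations of the two copies of $\mathfrak{sl}_2$. The centre acts on the two summands with opposite nonzero weights. Let $t=(\nu_1,\nu_2)$ be small, with $\nu_1,\nu_2$ nonzero and nilpotent. Then $\fg_t$ is spanned by $\nu_1$, $\nu_2$ and one element that rescales them nontrivially. It is solvable and not abelian.

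By Lemma~\ref{lem:aut}, $\fh(X_t)$ is not reductive. So $X_t$ has no CSCK metric in any K\"ahler class. The same holds for the deformation $X_t\times\P^{n-3}$ of the toric CSCK manifold $X\times\P^{n-3}$. \qed

\subsection{An obstructed balanced family}
When $H^2(X,\Theta_X)=0$ and $K=\TT$, a balanced family of weights yields nontrivial CSCK deformations in the class $\Om_0$. Rollin and Tipler \cite[\S3.3]{RT} raise the question of whether polystable orbits meet the Kuranishi space in the obstructed case. They need not.

Let $Y_0$ be the del Pezzo surface of degree $6$, with its cycle of lines $E_1,\dots,E_6$. Put $D=E_1+E_4$, $D'=E_2+E_5$ and $D''=-D-D'$. Note that $D+D'$ is the sum of two fibres of a conic bundle. The line bundles $D$, $D'$ and $-D''$ have cohomology only in degree $0$, of dimensions $1$, $1$ and $3$. Their inverses have cohomology only in degree $1$, of dimension $1$. On $Y=Y_0^3$, set
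$$L_1=\cO(D'',D,D'),\qquad L_2=\cO(D',D'',D),\qquad L_3=\cO(D,D',D'').$$
Then $L_1L_2L_3=\cO$. Let $X=\P(\cO\oplus L_1\oplus L_1L_2)$.

Each $L_i$ has degree $0$ for the product K\"ahler--Einstein metric, so the bundle is Hermite--Einstein. By \cite[Theorem 1.3]{DS}, the projectivization of such a bundle over a CSCK base whose vector fields lift is extremal in adiabatic classes. So $\Om_0=m\,c_1(Y)-c_1(K_{X/Y})$ is extremal for large $m$. This class is preserved by the involutions $-1$ of the three factors and by their cyclic permutation. These symmetries lift to $X$, and together they fix no nonzero element of $\mathrm{Lie}\,\TT$. Hence $\Om_0$ is CSCK.

By \eqref{eq:bundle} and the K\"unneth formula, $K=\TT$ and $V=\bigoplus H^1(Y,L_i)\simeq\C^3$. The weights $R_1,R_2,R_3$ span a plane and sum to zero, so they are balanced.

For an effective divisor $\Gamma\neq0$ on $Y_0$ we have $H^1(-\Gamma)=H^0(\cO_\Gamma)/\C$. It follows that the multiplication maps from $H^1(D'')$ to $H^1(-D)$ and to $H^1(-D')$ are isomorphisms. The product $H^1(L_1)\otimes H^1(L_2)\to H^2(L_1L_2)$ is therefore nonzero. So the map $\mathrm{ob}$ has a component of weight $R_1+R_2$ with quadratic part $t_1t_2$. Every monomial of this weight is divisible by $t_1t_2$, so $Z\subset\{t_1t_2=0\}$. By Theorem~\ref{thm:toric}, no $X_t$ with $t\ne0$ small has an extremal metric in $\Om_0$.

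\subsection{Deformations that break the extremal field}\label{sec:noninv}
Let $Y(z_1,\dots,z_4)$ be the blow-up of $\P^1\times\P^3$ at the points $(z_i,e_i)$, where $e_1,\dots,e_4$ are the coordinate points. Fix a class in which the four exceptional divisors have the same small size. The toric manifolds
$$X=Y(0,0,0,\infty),\qquad X'=Y(0,0,\infty,\infty)$$
are blow-ups of an extremal toric manifold at fixed points, so they are extremal \cite{APS}. Both have automorphism group with identity component $\TT^\C$, and both satisfy $H^2(\Theta)=0$. The symmetries of $X'$ that permute the four points have no common nonzero fixed vector in $\mathrm{Lie}\,\TT$. So $X'$ is CSCK.

The equivariant semiuniversal family of $X'$ is $Y(0,a,\infty,1/b)$, where $a$ and $b$ have opposite weights. By Theorem~\ref{thm:toric}, its small members with $ab\ne0$ are CSCK. The member $Y(0,a,\infty,\infty)\simeq Y(0,0,1,\infty)$, for $a\neq0$, has no extremal metric in the class.

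The semiuniversal family of $X$ is $Y(0,z_2,z_3,\infty)$, and its base is a single weight space. By rescaling $(z_2,z_3)$, both kinds of manifold just found occur arbitrarily close to $X$. So outside $H^1(X,\Theta_X)^\xi$, the existence of an extremal metric on $X_t$ is not determined by the class and the weights of $t$.

\end{document}
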